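\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\izf}{\ensuremath{\mathrm{IZF}_{R\omega}}}
\newcommand{\izfe}{\ensuremath{\mathrm{IZF}^{-}_{R\omega}}}
\newcommand{\lz}{\ensuremath{\lambda Z_\omega}}
\newcommand{\ini}{\in_I}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\fst}{\mathrm{fst}}
\newcommand{\snd}{\mathrm{snd}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\cas}{\mathrm{case}}
\newcommand{\magic}{\mathrm{magic}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\letin}[3]{\mathrm{let}\ [#1]:=#2\ \mathrm{in}\ #3}
\newcommand{\pair}[1]{\langle #1\rangle}
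\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\sem}[1]{[\![#1]\!]_\rho}
\newcommand{\rr}{\Vdash_\rho}
\newcommand{\red}{\longrightarrow}
\newcommand{\lax}{\rightsquigarrow}
\newcommand{\gp}{\Gamma\vdash}

\title{Normalization of Intuitionistic Set Theory with Inaccessible Sets\\ by Realizability with Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Moczyd\l owski proved normalization for the lambda calculus of proofs in \izf, an intuitionistic Zermelo-Fraenkel set theory with Replacement and $\omega$-many inaccessible sets. We give a simpler proof, for the same calculus and from the same assumptions. It uses Rathjen's realizability with truth, where each name lies over an ordinary set and each realized formula is true. The ordinary set bounds the name, so one fixed-point construction interprets all the set-forming operations, Replacement and the inaccessibles included. No ranks of names and no realizers for the laws of equality are needed. The argument can also be carried out without excluded middle or Collection.
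\end{abstract}

\section{Introduction}

A proof assistant that extracts programs relies on a normalization theorem: running a proof of an existential statement must eventually produce a witness. Such theorems are common for type theories and scarce for strong set theories. Moczyd\l owski obtained one for IZF with Replacement \cite{Moc08}, and then for its extension \izf\ by $\omega$-many inaccessible sets, which play the role of universes \cite{Moc07}. He represented the proofs of \izf\ by terms of a calculus \lz\ and showed that lazy evaluation terminates on every term typable in the empty context \cite[Theorem 7.4 and Corollary 7.5]{Moc07}. This is the theorem that we prove again.

His proof interprets sets by \emph{names}, whose elements are labelled with lambda terms. If an axiom says that the elements of $f(\vec a)$ are the $c$ satisfying $\phi_f(c,\vec a)$, then the name for $f(\vec A)$ must be, in essence,
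\[
\{(\Rep_f(N),C)\mid N\text{ realizes }\phi_f(C,\vec A)\}.
\]
The hard part is to show that this class is a set. In \cite[Section 6]{Moc07} this is done one axiom at a time, by bounding the rank of $C$. Replacement is handled with Collection, and $\omega$ has a construction of its own. The inaccessibles require a bound on the rank of any name realized to be a function, which in turn rests on explicit realizers for four laws of equality.

All of this can be avoided by using the names of Rathjen's realizability with truth \cite{Rat05}. Such a name $C$ lies over an ordinary set $C^\circ$, and only true formulas are realized. If $\phi_f(C,\vec A)$ is realized, it is true, so $C^\circ$ belongs to the ordinary set $f(\vec A^\circ)$. The names over a given set form a set, and hence so does the class above. This argument does not depend on what $f$ is. Two kinds of symbols, $\omega$ and the inaccessibles, occur in their own defining formulas, but only positively, so a fixed point takes care of them.

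The calculus and the outline of the final induction on derivations are Moczyd\l owski's, and the names and the truth condition are Rathjen's. Our contribution is the observation that combining them reduces the axiom-by-axiom analysis to one short lemma, Lemma~\ref{key}.

No result of either author is assumed. Besides basic set theory, including $\in$-recursion, we use only the Knaster-Tarski theorem \cite{Tar55}: an inclusion-preserving map from a power set to itself has a least fixed point. Sections~\ref{theory} and~\ref{calculus} recall the theory and the calculus. The proof occupies Sections~\ref{real} and~\ref{norm}, and Section~\ref{related} discusses earlier work.

\section{\izf}\label{theory}

The theory is formulated in intuitionistic first-order logic without built-in equality. It has three binary relation symbols: $\in$, $=$ and intensional membership $\ini$. Bounded quantifiers refer to $\in$; they, $\leftrightarrow$ and $\exists!$ are the usual abbreviations. There is an induction schema,
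\[
\forall\vec p.\ \bigl(\forall c.\ (\forall b.\ b\ini c\to\phi(b,\vec p))\to\phi(c,\vec p)\bigr)\to\forall a.\ \phi(a,\vec p).
\]
Every other axiom is the universal closure of an equivalence $\alpha_k\leftrightarrow\phi_k$ from the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
k & \alpha_k & \phi_k\\ \hline
\mathrm{in} & a\in b & \exists c.\ c\ini b\land a=c\\
\mathrm{eq} & a=b & \forall d.\ (d\ini a\to d\in b)\land(d\ini b\to d\in a)\\ \hline
\emptyset & c\ini\emptyset & \bot\\
\{\cdot,\cdot\} & c\ini\{a,b\} & c=a\lor c=b\\
\bigcup & c\ini\bigcup a & \exists b\in a.\ c\in b\\
P & c\ini P(a) & \forall b\in c.\ b\in a\\
S_\phi & c\ini S_\phi(a,\vec p) & c\in a\land\phi(c,\vec p)\\
R_\phi & c\ini R_\phi(a,\vec p) & (\forall b\in a\,\exists!d.\ \phi(b,d,\vec p))\land\exists b\in a.\ \phi(b,c,\vec p)\\
\omega & c\ini\omega & c=\emptyset\lor\exists b\in\omega.\ c=\bigcup\{b,\{b,b\}\}\\
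V_i\ (i>0) & c\ini V_i & \phi^i_1(c,V_i)\land\forall d.\ \phi^i_2(d)\to c\in d
\end{array}
\]
The indices other than in and eq are the function symbols, for which we use the letter $f$. Symbols and formulas are generated together, so the formula $\phi$ in $S_\phi$ or $R_\phi$ may contain previously formed symbols. All its free variables are among those displayed, and substitution does not act on the subscript. We write $\alpha_k(\vec t)$ and $\phi_k(\vec t)$ for the results of substituting terms $\vec t$ for the variables of $\alpha_k$.

\subsection{Inaccessible sets}

Let $V_0$ stand for $\omega$ and $(b,d)$ for the Kuratowski pair. The phrase ``$c$ is a function from $a$ to $z$'' is spelled out as in \cite[Section 6.3]{Moc07}:
\begin{align*}
\Fun(c,a,z)\equiv{}&\bigl(\forall b\in a\,\exists d\in z.\ (b,d)\in c\land\forall e.\ (b,e)\in c\to e=d\bigr)\\
&\land\bigl(\forall e\in c\,\exists b\in a\,\exists d\in z.\ e=(b,d)\bigr).
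\end{align*}
The formulas in the last row of the table are
\begin{align*}
\phi^i_1(c,z)\equiv{}& c=V_{i-1}\lor(\exists a\in z.\ c\in a)\lor(\exists a\in z.\ c={\textstyle\bigcup}a)\\
&\lor(\exists a\in z.\ c=P(a))\lor(\exists a\in z.\ \Fun(c,a,z)),\\
\phi^i_2(z)\equiv{}& V_{i-1}\in z\land(\forall a,c.\ a\in z\land c\in a\to c\in z)\land(\forall a\in z.\ {\textstyle\bigcup}a\in z)\\
&\land(\forall a\in z.\ P(a)\in z)\land(\forall a\in z\,\forall c.\ \Fun(c,a,z)\to c\in z).
\end{align*}

\subsection{On the form of the axioms}

Call a formula \emph{positive in $z$} if it is built from formulas without free $z$ and from atoms $a\in z$, where $a$ is a variable other than $z$, by means of $\land$, $\lor$, quantifiers over other variables, and implications whose antecedent has no free $z$.

Assign a \emph{level} to each function symbol. The symbols $\emptyset$, $\{\cdot,\cdot\}$, $\bigcup$, $P$ have level $0$, and $V_i$ has level $i+1$ for $i\geq0$. The level of $S_\phi$ and of $R_\phi$ is the least number above the levels of all symbols in $\phi$.

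\begin{lemma}\label{form}
For each function symbol $f$ there is a formula $\psi_f(c,\vec a,z)$, positive in $z$ and containing only symbols of lower level than $f$, such that $\phi_f(c,\vec a)$ is $\psi_f(c,\vec a,f(\vec a))$.
\end{lemma}
\begin{proof}
If $f$ is $\omega$ or $V_i$, replace $f$ by $z$ in $\phi_f$. Then $z$ occurs only as the bound of existential quantifiers, none of which lies in an antecedent. For any other $f$, take $\psi_f$ to be $\phi_f$, with $z$ not occurring.
\end{proof}

\section{The \lz\ calculus}\label{calculus}

\subsection{The terms of \lz}

We use $x$ for proof variables, $a,b,c$ for first-order variables and $s,t,u$ for set terms. Lambda terms are taken up to renaming of bound variables and are given by
\begin{align*}
M,N,O::={}&x\mid\lambda x:\phi.\,M\mid M\,N\mid\lambda a.\,M\mid M\,t\mid\pair{M,N}\mid\fst(M)\mid\snd(M)\\
&\mid\inl(M)\mid\inr(M)\mid\cas(M,x:\phi.\,N,x:\psi.\,O)\mid\magic(M)\\
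&\mid[t,M]\mid\letin{a,x:\phi}{M}{N}\mid\Rep_k(\vec t,M)\mid\Prop_k(\vec t,M)\mid\ind_\phi(M,\vec t).
\end{align*}
Our $\Rep_k$ and $\Prop_k$ are the axRep and axProp of \cite{Moc07}. The \emph{values} are the terms of the forms $\lambda x:\phi.\,M$, $\lambda a.\,M$, $\pair{M,N}$, $\inl(M)$, $\inr(M)$, $[t,M]$ and $\Rep_k(\vec t,M)$.

\subsection{The reduction relation}

The contraction rules are as follows, with $b,c,x$ fresh in the last one.
\begin{gather*}
(\lambda x:\phi.\,M)\,N\red M[x:=N]\qquad(\lambda a.\,M)\,t\red M[a:=t]\\
\fst(\pair{M,N})\red M\qquad\snd(\pair{M,N})\red N\\
\cas(\inl(M),x:\phi.\,N,x:\psi.\,O)\red N[x:=M]\\
\cas(\inr(M),x:\phi.\,N,x:\psi.\,O)\red O[x:=M]\\
\letin{a,x:\phi}{[t,M]}{N}\red N[a:=t][x:=M]\\
\Prop_k(\vec t,\Rep_k(\vec t,M))\red M\\
\ind_\phi(M,\vec t)\red\lambda c.\ M\,c\,(\lambda b.\,\lambda x:b\ini c.\ \ind_\phi(M,\vec t)\,b)
\end{gather*}
A reduction step applies one of them in the hole of an evaluation context\footnote{The grammars printed in \cite{Moc07} leave out the context $E\,t$ and the terms $\Rep_\emptyset$, $\Prop_\emptyset$. The proofs there need them, and including them can only strengthen the termination claim.}
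\begin{align*}
E::={}&\circ\mid E\,N\mid E\,t\mid\fst(E)\mid\snd(E)\mid\cas(E,x:\phi.\,N,x:\psi.\,O)\\
&\mid\magic(E)\mid\letin{a,x:\phi}{E}{N}\mid\Prop_k(\vec t,E).
\end{align*}
It is convenient not to compare annotations. Let $\lax$ be defined like $\red$, except that
\[
\Prop_k(\vec t,\Rep_k(\vec s,M))\lax M
\]
whether or not $\vec s=\vec t$. Both relations are deterministic, and values reduce under neither.

\subsection{The types of \lz}

Types are formulas. A context $\Gamma$ assigns types to finitely many distinct proof variables.
\begin{gather*}
\frac{}{\Gamma,x:\phi\vdash x:\phi}\qquad
\frac{\Gamma,x:\phi\vdash M:\psi}{\gp\lambda x:\phi.\,M:\phi\to\psi}\qquad
\frac{\gp M:\phi\to\psi\quad\gp N:\phi}{\gp M\,N:\psi}\\[1ex]
\frac{\gp M:\phi\quad\gp N:\psi}{\gp\pair{M,N}:\phi\land\psi}\qquad
\frac{\gp M:\phi\land\psi}{\gp\fst(M):\phi}\qquad
\frac{\gp M:\phi\land\psi}{\gp\snd(M):\psi}\displaybreak[0]\\[1ex]
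\frac{\gp M:\phi}{\gp\inl(M):\phi\lor\psi}\qquad
\frac{\gp M:\psi}{\gp\inr(M):\phi\lor\psi}\qquad
\frac{\gp M:\bot}{\gp\magic(M):\phi}\displaybreak[0]\\[1ex]
\frac{\gp M:\phi\lor\psi\quad\Gamma,x:\phi\vdash N:\vartheta\quad\Gamma,x:\psi\vdash O:\vartheta}{\gp\cas(M,x:\phi.\,N,x:\psi.\,O):\vartheta}\displaybreak[0]\\[1ex]
\frac{\gp M:\phi}{\gp\lambda a.\,M:\forall a.\,\phi}\ a\notin FV(\Gamma)\qquad
\frac{\gp M:\forall a.\,\phi}{\gp M\,t:\phi[a:=t]}\displaybreak[0]\\[1ex]
\frac{\gp M:\phi[a:=t]}{\gp[t,M]:\exists a.\,\phi}\qquad
\frac{\gp M:\exists a.\,\phi\quad\Gamma,x:\phi\vdash N:\vartheta}{\gp\letin{a,x:\phi}{M}{N}:\vartheta}\ a\notin FV(\Gamma,\vartheta)\displaybreak[0]\\[1ex]
\frac{\gp M:\phi_k(\vec t)}{\gp\Rep_k(\vec t,M):\alpha_k(\vec t)}\qquad
\frac{\gp M:\alpha_k(\vec t)}{\gp\Prop_k(\vec t,M):\phi_k(\vec t)}\\[1ex]
\frac{\gp M:\forall c.\ (\forall b.\ b\ini c\to\phi(b,\vec t))\to\phi(c,\vec t)}{\gp\ind_\phi(M,\vec t):\forall a.\ \phi(a,\vec t)}
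\end{gather*}
With the lambda terms deleted, these are the rules of natural deduction together with the axioms of \izf\ written as rules. So $\izf\vdash\phi$ exactly when $\vdash M:\phi$ for some $M$.

\begin{lemma}[Preservation]\label{pres}
If $\gp M:\vartheta$ and $M\lax M'$, then $M\red M'$ and $\gp M':\vartheta$.
\end{lemma}
\begin{proof}
By induction on derivations, typing is preserved by weakening, by substituting a set term for a first-order variable throughout a judgement, and by substituting a term of type $\phi$ for a proof variable of type $\phi$.

It suffices to treat the case where $M$ is itself the redex. For a logical redex, the derivation ends with an introduction followed by the matching elimination, and $M'$ is typed by a premise after these substitutions. If $M$ is $\Prop_k(\vec t,\Rep_k(\vec s,N))$, then $\alpha_k(\vec s)$ and $\alpha_k(\vec t)$ are the same formula. So $\vec s=\vec t$, the step is a $\red$ step, and $N$ has type $\phi_k(\vec t)$. If $M$ is $\ind_\phi(N,\vec t)$, then $\lambda b.\,\lambda x:b\ini c.\ M\,b$ has type $\forall b.\ b\ini c\to\phi(b,\vec t)$. This is the argument type of $N\,c$, so $M'$ has type $\forall c.\ \phi(c,\vec t)$.
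\end{proof}

\section{Realizability for \izf}\label{real}

Our metatheory is that of \cite{Moc07}: ZF with strongly inaccessible cardinals $\kappa_1<\kappa_2<\cdots$. (Without Choice, this means that $\kappa_i$ is uncountable and every function from a set of rank below $\kappa_i$ into $\kappa_i$ is bounded.) As there, inductions on syntax take place at the metalevel. Truth and realizability are definable classes for each formula separately, and a given derivation involves only finitely many of them.

\subsection{Truth}

Read both $\in$ and $\ini$ as membership, and $=$ as equality. The next lemma is our only use of the cardinals.

\begin{lemma}\label{truth}
The function symbols can be interpreted by definable operations on sets so that all axioms of \izf\ are true. Consequently, if $\gp M:\vartheta$, then $\vartheta$ is true under every assignment of sets to variables that makes the formulas of $\Gamma$ true.
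\end{lemma}
\begin{proof}
Proceed by level. Symbols other than $V_1,V_2,\ldots$ get their usual meaning; $R_\phi(a,\vec p)$ is the image of $a$ if $\phi$ is functional on $a$, and is empty otherwise. Their axioms, the axioms in and eq, and induction are then theorems of ZF.

Suppose $V_{i-1}$ has rank below $\kappa_i$. The set of all sets of rank below $\kappa_i$ satisfies $\phi^i_2$. Let $V_i$ be the intersection of all sets satisfying $\phi^i_2$. It has rank below $\kappa_{i+1}$ and satisfies $\phi^i_2$ itself. By construction, $c\in V_i$ is equivalent to $\forall d.\ \phi^i_2(d)\to c\in d$. It also implies $\phi^i_1(c,V_i)$, because $c\in P(c)\in V_i$. So the axiom for $V_i$ holds.

The last claim is the soundness of natural deduction.
\end{proof}

\subsection{Realizability relation}

The realizers are all the lambda terms, whether typable or not. Let $\Val$ be the set of values, and write $M\Downarrow v$ if $M\lax^*v\in\Val$.

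\begin{definition}
The set $\Nm_Y$ of \emph{names over} a set $Y$ is defined by $\in$-recursion:
\[
\Nm_Y=\{Y\}\times P(W_Y),\qquad\text{where}\quad W_Y=\Val\times\bigcup_{X\in Y}\Nm_X .
\]
The letters $A,B,C,D$ range over names. For $A=(Y,R)$ we put $A^\circ=Y$ and $A^*=R$.
\end{definition}

An \emph{environment} $\rho$ maps first-order variables to names. A formula is \emph{true under $\rho$} if it is true under the assignment $a\mapsto\rho(a)^\circ$.

A \emph{lifting} of a function symbol $f$ is a definable operation $\hat f$ on names with $\hat f(\vec A)^\circ=f(\vec A^\circ)$. We will choose the liftings level by level in Definition~\ref{lift}. Until then, we consider only terms and formulas whose symbols have already been given liftings. Put
\[
\sem a=\rho(a),\qquad\sem{f(\vec t)}=\hat f(\sem{\vec t\,}).
\]
Thus $\sem t$ is a name over the ordinary value of $t$.

\begin{definition}\label{rel}
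$M\rr\vartheta$ holds if $\vartheta$ is true under $\rho$ and $M\Downarrow v$ for a value $v$ that meets the condition below. We write $M\Vdash\phi(\vec A)$ for $M\rr\phi(\vec a)$ with $\rho(\vec a)=\vec A$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\vartheta&\text{condition on }v\\ \hline
\bot&\text{never met}\\
t\ini u&(v,\sem t)\in(\sem u)^*\\
t\in u&v=\Rep_{\mathrm{in}}(\vec s,N)\text{ with }N\Vdash\phi_{\mathrm{in}}(\sem t,\sem u)\\
t=u&v=\Rep_{\mathrm{eq}}(\vec s,N)\text{ with }N\Vdash\phi_{\mathrm{eq}}(\sem t,\sem u)\\
\phi\land\psi&v=\pair{N,O}\text{ with }N\rr\phi\text{ and }O\rr\psi\\
\phi\lor\psi&v=\inl(N)\text{ with }N\rr\phi,\text{ or }v=\inr(N)\text{ with }N\rr\psi\\
\phi\to\psi&v=\lambda x:\chi.\,N\text{ with }N[x:=O]\rr\psi\text{ whenever }O\rr\phi\\
\forall a.\,\phi&v=\lambda b.\,N\text{ with }N[b:=s]\Vdash_{\rho[a:=A]}\phi\text{ for all names }A\text{ and set terms }s\\
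\exists a.\,\phi&v=[s,N]\text{ with }N\Vdash_{\rho[a:=A]}\phi\text{ for some name }A
\end{array}
\]
The annotations $\vec s$ and $\chi$, and the term $s$ in the last row, are arbitrary.
\end{definition}

\begin{lemma}
The recursion in Definition~\ref{rel} is legitimate.
\end{lemma}
\begin{proof}
Once the three atomic relations are defined on names, compound formulas follow by structural induction. The relation $M\Vdash A\ini B$ is given outright, and $M\Vdash A\in B$ is expressed through $\ini$ and $=$.

There remains $M\Vdash A=B$, whose truth condition says that $A$ and $B$ lie over the same set $Y$. Expand its clause, including the two occurrences of $\in$ in $\phi_{\mathrm{eq}}$, down to the atoms $\ini$ and $=$. Each recursive call $O\Vdash D=C$ then stands in a conjunction with $N\Vdash C\ini A$ or with $N\Vdash C\ini B$, and either of these forces $C^\circ\in Y$. Replace each call by $(O,D,C)\in\bigcup_{X\in Y}Q_X$, and let $Q_Y$ be the set of triples $(M,A,B)$ with $A,B\in\Nm_Y$ that satisfy the resulting condition. This defines $Q_Y$ by $\in$-recursion, and the relation $(M,A,B)\in Q_{B^\circ}$ satisfies the clause for equality.
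\end{proof}

\subsection{Properties of realizability}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $M\lax^*M'$, then $M\rr\phi$ iff $M'\rr\phi$.
\item The relation $M\rr\phi$ depends on $\rho$ only at the free variables of $\phi$. Moreover, $M\rr\phi[\vec a:=\vec t\,]$ iff $M\Vdash_{\rho[\vec a:=\sem{\vec t\,}]}\phi$.
\item If $M\rr\phi\to\psi$ and $N\rr\phi$, then $M\,N\rr\psi$. If $M\rr\forall a.\,\phi$, then $M\,s\Vdash_{\rho[a:=A]}\phi$ for all $s$ and $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By determinism, $M\Downarrow v$ iff $M'\Downarrow v$.

(2) Use induction on terms and then on $\phi$. The atomic clauses depend only on the names that the two terms denote. The truth conditions agree because $\sem t$ lies over the ordinary value of $t$.

(3) If $M\Downarrow\lambda x:\chi.\,O$, then $M\,N\lax^*O[x:=N]$, and (1) applies. The second claim is proved in the same way.
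\end{proof}

\begin{lemma}\label{mono}
Let $\psi$ be positive in $z$, and let $R\subseteq R'\subseteq W_Y$. If $M\Vdash_{\rho[z:=(Y,R)]}\psi$, then $M\Vdash_{\rho[z:=(Y,R')]}\psi$.
\end{lemma}
\begin{proof}
Both names lie over $Y$, so all truth conditions are the same. Argue by induction on $\psi$, for all $M$ and $\rho$. A formula without free $z$ has the same realizers on both sides. The clause for $a\in z$ unfolds to that for $\exists c.\ c\ini z\land a=c$, where $R$ enters only through a requirement $(v,C)\in R$. The clauses for $\land,\lor,\forall,\exists$ are monotone in the realizers of the subformulas, and the clause for $\to$ is monotone in those of the consequent.
\end{proof}

We can now interpret all function symbols in the same way.

\begin{definition}\label{lift}
Suppose the symbols of $\psi_f$, which have lower level than $f$, have been lifted. Given names $\vec A$, let $Y=f(\vec A^\circ)$, and for $R\subseteq W_Y$ put
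\[
\Phi(R)=\{(\Rep_f(\vec s,N),C)\in W_Y\mid N\Vdash\psi_f(C,\vec A,(Y,R))\}.
\]
By Lemmas~\ref{form} and~\ref{mono}, $\Phi$ is a monotone map on $P(W_Y)$. Define $\hat f(\vec A)=(Y,R_0)$, where $R_0$ is its least fixed point.
\end{definition}

The restriction to $W_Y$ makes $\Phi(R)$ a set. Because realized formulas are true, the restriction loses nothing.

\begin{lemma}\label{key}
For every index $k$, $M\rr\alpha_k(\vec t)$ iff there are $\vec s$ and $N$ such that $M\Downarrow\Rep_k(\vec s,N)$ and $N\rr\phi_k(\vec t)$.
\end{lemma}
\begin{proof}
Either side implies that $\alpha_k(\vec t)$ is true under $\rho$. The left side does so by definition. The right side makes $\phi_k(\vec t)$ true, and Lemma~\ref{truth} applies. So assume that $\alpha_k(\vec t)$ is true. For $k=\mathrm{in}$ and $k=\mathrm{eq}$ the claim is now Definition~\ref{rel}, together with Lemma~\ref{basic}(2).

Let $k$ be a function symbol $f$, let $C,\vec A$ be the names denoted by $\vec t$, and let $\hat f(\vec A)=(Y,R_0)$. Our assumption says that $C^\circ\in Y$, so $(v,C)\in W_Y$ for every value $v$. The left side says that $M\Downarrow v$ with $(v,C)\in R_0$. Since $R_0=\Phi(R_0)$, this membership holds iff $v=\Rep_f(\vec s,N)$ with $N\Vdash\psi_f(C,\vec A,\hat f(\vec A))$. By Lemmas~\ref{form} and~\ref{basic}(2), the last condition is $N\rr\phi_f(\vec t)$.
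\end{proof}

\section{Normalization}\label{norm}

A \emph{substitution} $\sigma$ replaces finitely many proof variables by lambda terms and first-order variables by set terms, simultaneously and without capture. We write $\sigma[x:=N]$ and $\sigma[a:=s]$ for its updates. Putting $N$ for the bound variable in the body of $(\lambda x:\phi.\,M)\sigma$ gives $M(\sigma[x:=N])$, and likewise for the other binders.

Write $\rho,\sigma\models\Gamma$ if $x\sigma\rr\phi$ for every $x:\phi$ in $\Gamma$. No connection between the term $a\sigma$ and the name $\rho(a)$ is required.

\begin{theorem}\label{sound}
If $\gp M:\vartheta$ and $\rho,\sigma\models\Gamma$, then $M\sigma\rr\vartheta$.
\end{theorem}
\begin{proof}
The formulas of $\Gamma$ are realized, hence true under $\rho$. By Lemma~\ref{truth} so is $\vartheta$, which settles the truth condition of the conclusion in every case. We proceed by induction on the derivation, for all $\rho$ and $\sigma$, using parts (1) and (2) of Lemma~\ref{basic} without comment. The cases are listed by the form of $M$.
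\begin{itemize}
\item $x$. This is the assumption on $\rho$ and $\sigma$.

\item $\pair{N,O}$, $\inl(N)$, $\inr(N)$, $[t,N]$, $\Rep_k(\vec t,N)$. The term $M\sigma$ is a value whose components realize the premises, by the inductive hypothesis. This is what Definition~\ref{rel} asks for, with the name $\sem t$ as the witness for $[t,N]$. For $\Rep_k$ it is what Lemma~\ref{key} asks for.

\item $\lambda x:\phi.\,N$, of type $\phi\to\psi$. If $O\rr\phi$, then $\rho,\sigma[x:=O]\models\Gamma,x:\phi$. Hence $N(\sigma[x:=O])\rr\psi$.

\item $\lambda a.\,N$, of type $\forall a.\,\phi$. As $a$ is not free in $\Gamma$, we have $\rho[a:=A],\sigma[a:=s]\models\Gamma$ for all $A$ and $s$. Hence $N(\sigma[a:=s])\Vdash_{\rho[a:=A]}\phi$.

\item $N\,O$ and $N\,t$. Apply Lemma~\ref{basic}(3), in the second case with $s=t\sigma$ and $A=\sem t$.

\item $\fst(N)$, $\snd(N)$, $\Prop_k(\vec t,N)$. By the inductive hypothesis, and Lemma~\ref{key} in the third case, $N\sigma$ evaluates to a pair or a $\Rep_k$ value whose relevant component realizes $\vartheta$. The term $M\sigma$ reduces to that component under $\lax$.

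\item $\magic(N)$. The inductive hypothesis gives a realizer of $\bot$, which is impossible.

\item $\cas(N,x:\phi.\,O_1,x:\psi.\,O_2)$. Here $N\sigma\rr\phi\lor\psi$. If $N\sigma\Downarrow\inl(L)$ with $L\rr\phi$, then $M\sigma\lax^*O_1(\sigma[x:=L])$, which realizes $\vartheta$ by the inductive hypothesis. For $\inr(L)$ use $O_2$.

\item $\letin{a,x:\phi}{N}{O}$. Here $N\sigma\Downarrow[s,L]$ with $L\Vdash_{\rho'}\phi$, where $\rho'=\rho[a:=A]$ for some $A$. Let $\sigma'=\sigma[a:=s][x:=L]$. As $a$ is not free in $\Gamma$, we have $\rho',\sigma'\models\Gamma,x:\phi$. So $M\sigma\lax^*O\sigma'\Vdash_{\rho'}\vartheta$. As $a$ is not free in $\vartheta$, we may replace $\rho'$ by $\rho$.

\item $\ind_\phi(N,\vec t)$. We suppress the parameters $\sem{\vec t\,}$ of $\phi$. For a set term $s$, and with $b,x$ fresh, put
\[
K_s=\lambda b.\,\lambda x:b\ini s.\ (M\sigma)\,b,\qquad J_s=(N\sigma)\,s\,K_s .
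\]
Then $M\sigma\lax\lambda c.\,J_c$ for a fresh $c$. So we must show that $J_s\Vdash\phi(C)$ for all names $C$ and set terms $s$, and we do this by $\in$-induction on $C^\circ$.

If $B\ini C$ has a realizer, then $B^\circ\in C^\circ$, so $(M\sigma)\,u\lax^*J_u\Vdash\phi(B)$ for every set term $u$. It follows that $K_s\Vdash\forall b.\ b\ini C\to\phi(b)$; the truth conditions for the quantifier and the implication hold because $\vartheta$, which is $\forall a.\,\phi(a)$, is true. By the hypothesis of the outer induction, $N\sigma$ realizes $\forall c.\ (\forall b.\ b\ini c\to\phi(b))\to\phi(c)$. Two applications of Lemma~\ref{basic}(3) give $J_s\Vdash\phi(C)$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}[Normalization]\label{main}
If $\vdash M:\phi$, then the $\red$-reduction sequence of $M$ is finite and ends in a value $v$ with $\vdash v:\phi$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{sound} to the identity substitution and the environment with constant value $(\emptyset,\emptyset)$. It gives $M\lax^*v$ for a value $v$. By Lemma~\ref{pres}, $M\red^*v$ and $\vdash v:\phi$.
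\end{proof}

Free first-order variables are allowed in $M$ and $\phi$, so this is the full statement of \cite[Corollary 7.5]{Moc07}.

\begin{corollary}[Disjunction and Term Existence Properties]
If \izf\ proves $\phi\lor\psi$, then it proves $\phi$ or it proves $\psi$. If it proves $\exists a.\,\phi$, then it proves $\phi[a:=t]$ for some term $t$.
\end{corollary}
\begin{proof}
Evaluate a proof term. By the typing rules, the resulting value is $\inl(N)$ or $\inr(N)$ in the first case and $[t,N]$ in the second, and $N$ is the required proof.
\end{proof}

The numerical and set existence properties and program extraction are obtained in \cite{Moc07,Moc08,CM08} from normalization by syntactic arguments, which our change of model does not affect.

\begin{remark}
Moczyd\l owski suggested that his metatheory might be weakened to IZF with Collection and inaccessible sets, given enough care with constructive ordinals \cite[Section 6]{Moc07}. For the present proof Replacement is enough. Take as metatheory the extensional form \izfe\ of the theory, in which $\ini$ is identified with $\in$ and the Leibniz schema is added \cite[Section 3]{Moc07}. There Lemma~\ref{truth} is immediate, with each symbol interpreted by itself. Everything after that lemma is intuitionistically valid and mentions no ordinals. The two $\in$-recursions need only Replacement, since their approximating functions are unique, and the least fixed point of $\Phi$ is $\bigcap\{R\subseteq W_Y\mid\Phi(R)\subseteq R\}$. Thus the proof effectively turns a derivation of $\vdash M:\phi$ into an \izfe\ proof that $M$ terminates. To conclude that all such $M$ terminate, one need only assume that \izfe\ proves no false $\Sigma^0_1$ sentence.
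\end{remark}

\section{Related work}\label{related}

Corollary~\ref{main} is due to Moczyd\l owski \cite{Moc07}; see also his dissertation \cite{MocT}, and \cite{Moc08} for the theory without inaccessibles. The models of \cite{Moc07,Moc08} adapt McCarty's realizability universe \cite{McC84}. Apart from the truth condition, our clauses in Definition~\ref{rel} follow his. Theorem~\ref{sound} is the counterpart, for our relation, of his Theorem 7.4. The saving lies in between. Lemma~\ref{mono}, Definition~\ref{lift} and Lemma~\ref{key} take the place of Section 6.3 of \cite{Moc07}, of the ordinal bounds chosen there for each symbol, and of the separate constructions for $\omega$ and $V_i$. The only added cost is Lemma~\ref{truth}. Moczyd\l owski also proved normalization for a dependent set theory that interprets Collection \cite{MocD}; we make no claim about that system.

Our names are those of Rathjen \cite{Rat05}, with lambda values in place of indices of recursive functions, and we have kept his notation $A^\circ$, $A^*$. He introduced them to establish the disjunction and numerical existence properties for CZF, and extended the method to IZF with choice principles \cite{Rat08}. Nemoto and Rathjen \cite{NR19} develop it over arbitrary applicative structures. In those works the names are generated along the ordinals and a realizer is found for each theorem. We generate the names over each set by $\in$-recursion, and use the truth condition to solve the equivalences of Lemma~\ref{key} exactly, so that each proof term is its own realizer. We know of no earlier use of these names to prove normalization. The idea of attaching membership data to the objects of a set theory goes back to the extensions of Kleene's slash by Friedman \cite{Fri73} and Myhill \cite{Myh73}, where the data are attached to terms and provability is used instead of truth.

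Dowek and Miquel \cite{DM} prove strong normalization for a presentation of Zermelo set theory in deduction modulo, assuming the $1$-consistency of a second-order extension. Their theory has neither Replacement nor $\in$-induction. For \lz\ the restriction on evaluation cannot simply be dropped, since unfolding $\ind$ under abstractions never stops.

\end{document}
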